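\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
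\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The optimal exponents for extrapolation]
{The optimal class of exponents for extrapolation in the weighted variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $\pp$ for which Muckenhoupt's theorem and
Rubio de Francia extrapolation hold on $\Lp(w)$ for every $w\in A_\pp$.
They are the exponents such that, for each $\epsilon>0$, the weights
$e^{t/\pp}$ satisfy a uniform $A_2$ condition on all but $e^{\epsilon t}$
dyadic cubes. This class is much larger than the log-H\"older class, but it does
not contain every exponent for which the maximal operator is bounded on
$\Lp$. In particular, we disprove a conjecture that goes back to Diening and H\"ast\"o.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pp:\R^n\to(1,\infty)$ be measurable, and put $p_-=\essinf p$ and
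$p_+=\esssup p$. We always assume that $1<p_-\le p_+<\infty$. The variable
Lebesgue space $\Lp$ is defined by the norm
\[ \|f\|_\pp=\inf\Big\{\lambda>0:\int_{\R^n}\big(|f(x)|/\lambda\big)^{p(x)}\,dx\le1\Big\}. \]
For a weight $w$, $0<w<\infty$ a.e., the space $\Lp(w)$ has the norm
$\|fw\|_\pp$. We write $w\in A_\pp$ if
\[ [w]_{A_\pp}=\sup_Q|Q|^{-1}\|w\chi_Q\|_\pp\|w^{-1}\chi_Q\|_\cpp<\infty, \]
where $Q$ runs over the cubes with sides parallel to the axes. This
condition is necessary for the Hardy--Littlewood maximal operator
$Mf(x)=\sup_{Q\ni x}|Q|^{-1}\int_Q|f|$ to be bounded on $\Lp(w)$. For a
constant exponent it says that $w^p$ is in the classical class $A_p$, and
it is sufficient by Muckenhoupt's theorem. It remains sufficient when $\pp$
is log-H\"older continuous, locally and at infinity \cite{CDH,CFN}.

Cruz-Uribe and Wang \cite[Theorem~2.6]{CW} proved that Rubio de Francia
extrapolation holds in $\Lp(w)$ whenever $(\pp,w)$ is an \emph{$M$-pair},
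that is, whenever $M$ is bounded on both $\Lp(w)$ and $L^\cpp(w^{-1})$.
They made two conjectures that would simplify this hypothesis
\cite[Remark~2.5]{CW}. The first was that either bound implies the other;
Lerner has now proved it \cite{Le26a}, after a partial result in
\cite{Le17}. The second goes back to Diening and H\"ast\"o \cite{DH}
(see also \cite{CFN}):
\begin{equation}\label{conj}
\text{if $M$ is bounded on $\Lp$ and $w\in A_\pp$, then $M$ is bounded on $\Lp(w)$.}
\end{equation}

Nieraeth \cite{Ni} extended the results of \cite{CW} to general quasi-Banach
function spaces. The hypotheses there are again bounds for $M$, and they are
reduced to a Muckenhoupt condition when $\pp$ is log-H\"older continuous. The
closest result to ours is due to Gon\c{c}alves, Oikari and Roberts
\cite{GOR}. They showed that $M$ is bounded on $\Lp(w)$ if and only if
$w\in A_\pp$ and there is a positive $h\in L^1$ with
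$w^{-1}h^{1/\pp},\,wh^{1/\cpp}\in A_1$. The function $h$ depends on $w$,
so this leaves open when $A_\pp$ suffices by itself. It does not always
suffice, even for $w=1$ \cite{Ko}. For criteria in the unweighted case,
see \cite{Di,Le26b,Le26c}.

In this paper we settle this question. We give a condition on $\pp$ alone
that is necessary and sufficient for the hypothesis of an $M$-pair to be
replaceable by $w\in A_\pp$. It allows exponents that are discontinuous
or have no limit at infinity, and even exponents for which $M$ is unbounded on
$\Lp$. It also shows that \eqref{conj} is false, already for a Lipschitz
exponent that misses log-H\"older decay by a factor of $\log\log|x|$.

Our results are stated in Section~\ref{sec:main}, and
Section~\ref{sec:ex} gives examples and applications to operators.
In Section~\ref{sec:gen} we explain the method and collect the tools common to
the proofs. The theorems are proved in Section~\ref{sec:proofs}.

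\section{Main Theorems}\label{sec:main}

We write $\theta=1/\pp$. The average of $f$ on a set $E$ is $\av fE$, and
we abbreviate $\theta_E=\av\theta E$. A cube $Q$ has center $x_Q$ and side
$\ell(Q)$. Let $\Q$ be the union of the $3^n$ dyadic grids
\[ \big\{2^{-k}\big([0,1)^n+m+(-1)^k z\big):k\in\mathbb Z,\ m\in\mathbb Z^n\big\},
\qquad z\in\{0,\tfrac13,\tfrac23\}^n. \]
Every cube $R$ lies in some $Q\in\Q$ with $\ell(Q)\le6\ell(R)$
\cite[Lemma~2.5]{HLP}. For $t\ge0$ put
\[ \Omega_t(Q)=\frac1{|Q|^2}\int_Q\int_Q e^{t|\theta(x)-\theta(y)|}\,dx\,dy. \]
Up to a factor of $2$ this equals $\av{e^{t\theta}}Q\av{e^{-t\theta}}Q$, the $A_2$
characteristic of $e^{t/\pp}$ on $Q$.

\begin{definition}\label{def:SE}
We say that $\pp\in SE$ (for ``subexponential'') if for every $\epsilon>0$
there is $H\ge1$ such that
\[ \#\{Q\in\Q:\Omega_t(Q)>H\}\le e^{\epsilon t}\qquad\text{for all }t>0. \]
\end{definition}

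Since $\Omega_t(Q)\le e^t$, it is enough to check this for large $t$, and
with a constant factor on the right. The condition is the same for $\pp$
and $\cpp$, and it is preserved by affine changes of $\theta$.

As in \cite{CW}, $\F$ denotes a family of pairs $(f,g)$ of non-negative
measurable functions, and an inequality for $(f,g)\in\F$ is asserted only
when its left side is finite. We say that \emph{extrapolation holds for
$(\pp,w)$} if the following is true for every $\F$ and every
$1<p_0<\infty$: whenever there is an increasing function $\phi$ such that
\[ \int f^{p_0}w_0\,dx\le\phi([w_0]_{A_{p_0}})\int g^{p_0}w_0\,dx,
\qquad w_0\in A_{p_0},\ (f,g)\in\F, \]
there is a constant $C$ such that $\|fw\|_\pp\le C\|gw\|_\pp$ for $(f,g)\in\F$.

\begin{theorem}\label{thm:main}
Let $1<p_-\le p_+<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\pp\in SE$.
\item[(b)] $A_\pp\ne\emptyset$, and $(\pp,w)$ is an $M$-pair for every $w\in A_\pp$.
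\item[(c)] $A_\pp\ne\emptyset$, and extrapolation holds for $(\pp,w)$ for every $w\in A_\pp$.
\item[(d)] $A_\pp\ne\emptyset$, and $M$ is bounded on $\Lp(w)$ for every $w\in A_\pp$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every $M$-pair satisfies $1<p_-\le p_+<\infty$, by \cite[Theorem~2.4]{CW}
applied to the space and its dual. So our standing assumption costs nothing
in (b). We do not treat the separate problem of bounding $M$ alone when
$p_+=\infty$.
\end{remark}

If $M$ is bounded on $\Lp$, then $1\in A_\pp$, and so the conclusion of \eqref{conj}
holds for all $w\in A_\pp$ exactly when $\pp\in SE$. This can fail.

\begin{theorem}\label{thm:counter}
Let $\omega(x)=\log(e+|x|)$, let $\dist$ be the distance in the maximum norm, and put
\[ g(x)=\min\Big\{\log\omega(x),\ \log\frac1{\dist(x,\mathbb Z^n)}\Big\},
\qquad \frac1{p(x)}=\frac12+\kappa\,\frac{g(x)}{\omega(x)}. \]
If $\kappa>0$ is small enough, then $\pp$ is Lipschitz and $M$ is bounded
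on $\Lp$, but there is $w\in A_\pp$ such that $M$ is not bounded on $\Lp(w)$.
\end{theorem}

In the positive direction, a single integral is often enough to verify
Definition~\ref{def:SE}.

\begin{theorem}\label{thm:int}
Suppose that for some $A>0$,
\begin{equation}\label{eq:int}
\int_{\R^n}\int_{\R^n}\exp\Big(-\frac A{|p(x)-p(y)|}\Big)\frac{dx\,dy}{|x-y|^{2n}}<\infty,
\end{equation}
where $e^{-A/0}=0$. Then $\pp\in SE$.
\end{theorem}

The class $SE$ also suffices for limited range and off-diagonal
extrapolation. Fix $0\le a<b\le1$. If $a<1/p_+\le1/p_-<b$, define
\[ \frac1{\tilde p(\cdot)}=\frac{1/\pp-a}{b-a},\qquad
[w]_{A^{a,b}_\pp}=\big[w^{1/(b-a)}\big]_{A_{\tilde p(\cdot)}}, \]
and write $w\in A_\pp^{a,b}$ if this is finite. For constant $p$ this is the limited
range condition $w^p\in A_{pb}\cap RH_{(1/(ap))'}$ \cite{JN}. If also $b=1$, it is
the condition $w\in A_{p,q}$ with $1/q=1/p-a$.

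\begin{theorem}\label{thm:limited}
Let $0\le\alpha\le a<1/p_0<b\le1$ and $1/q_0=1/p_0-\alpha$. Suppose that for
some increasing function $\phi$,
\[ \|fW\|_{q_0}\le\phi\big([W]_{A_{p_0}^{a,b}}\big)\|gW\|_{p_0},
\qquad W\in A_{p_0}^{a,b},\ (f,g)\in\F. \]
Let $\pp\in SE$ satisfy $a<1/p_+\le1/p_-<b$, and let $1/\qq=1/\pp-\alpha$.
Then for every $w\in A_\pp^{a,b}$,
\[ \|fw\|_\qq\le C\|gw\|_\pp,\qquad(f,g)\in\F. \]
\end{theorem}

\begin{remark}
For log-H\"older continuous exponents this is due to Nieraeth
\cite[Theorem~A]{Ni}, and the reduction to an $M$-pair in our proof is a
special case of the scheme used there. What is new is the class of exponents.
\end{remark}

\section{Examples and Norm Inequalities for Operators}\label{sec:ex}

\subsection*{Nekvinda's condition}
Suppose that $|p(x)-p(y)|\le C_0/\log(1/|x-y|)$ for $|x-y|<1/2$. Suppose
also that $\nu=e^{-A_0/|\pp-p_\infty|}$ is integrable for some constants
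$A_0>0$ and $p_\infty$. This is Nekvinda's condition \cite{Ne}, which is weaker than
log-H\"older decay. With $A=2A_0+2nC_0$, the integrand in \eqref{eq:int}
is at most $C(\nu(x)+\nu(y))\min(1,|x-y|^{-2n})$. Hence $\pp\in SE$, and we
recover and extend the sufficiency results of \cite{CDH,CFN}.

\subsection*{Exponents in critical Sobolev spaces}
Since $e^{-A/s}\le Cs^q$ for $s>0$, condition \eqref{eq:int} holds if
\begin{equation}\label{eq:besov}
\iint|p(x)-p(y)|^q\,|x-y|^{-2n}\,dx\,dy<\infty\qquad\text{for some }q>n.
\end{equation}
When $n\ge2$, the Sobolev embedding shows that \eqref{eq:besov} holds if
$\nabla p\in L^n(\R^n)$. Such exponents need not be continuous.

\subsection*{Oscillating exponents}
Let $\pp=\Phi(\omega^\beta)$, where $\omega(x)=\log(e+|x|)$, $0<\beta<1$, and
$\Phi$ is Lipschitz. For $|y|\le|x|$,
\[ |p(x)-p(y)|\le C\omega(y)^{\beta-1}\log\Big(1+\frac{|x-y|}{e+|y|}\Big), \]
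so \eqref{eq:besov} holds for $q>\max(n,1/(1-\beta))$. This includes
$\pp=3+\sin\log\omega$, an exponent of the kind introduced by Lerner
\cite{Le05}. It also includes $\pp=3+\sin\sqrt\omega$. For the latter, the mean
oscillation of $\theta$ on $[-R,R)^n$ is at least $c(\log R)^{-1/2}$ along a
sequence $R\to\infty$, so $1\notin A_\pp$ by Lemma~\ref{lem:Ap} below.
Thus $M$ is unbounded on $\Lp$, although $A_\pp$ is non-empty and
characterizes the weights for which $M$ is bounded.

\subsection*{Operators}
Combining our theorems with the classical weighted inequalities and the
approximation argument in \cite[Section~3]{CW}, we get the following.

\begin{corollary}
Let $\pp\in SE$. If $w\in A_\pp$, then every Calder\'on--Zygmund operator is
bounded on $\Lp(w)$, and $M$ is bounded on $\Lp(w;\ell^q)$ for $1<q<\infty$.
If $0<\alpha<1/p_+$, $1/\qq=1/\pp-\alpha$ and $w\in A_\pp^{\alpha,1}$, then
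the Riesz potential of order $n\alpha$ maps $\Lp(w)$ into $L^\qq(w)$.
\end{corollary}

\section{The General Approach}\label{sec:gen}

We first describe the idea informally. The $A_\pp$ condition tests $w$ on a
cube against functions with modular about $1$. The maximal operator also
sees functions spread over $e^t$ cubes, each of which carries modular $e^{-t}$.
On each of these cubes the effect is to multiply $w$ by $e^{t\theta}$. So
$e^{t\theta}$ should preserve the Muckenhoupt condition on most cubes. The
classical multipliers of $A_p$ are the weights all of whose powers lie in
$A_2$ \cite{JN}, and this suggests asking for every $\epsilon>0$ in
Definition~\ref{def:SE}.

The main step in the sufficiency is a reverse H\"older inequality. The known
ones assume that $\pp$ is log-H\"older continuous \cite{CP}, or that $M$ or
the averaging operators are already bounded \cite{Di,Le17}. For the necessity we
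take a widely separated family of exceptional cubes, and near each of them
we replace a given weight by an almost extremal classical one.

\medskip

We use H\"older's inequality, duality and Fatou's lemma in $\Lp$ freely. We also use
that $\|f\|_\pp^{p_+}\le\int|f|^{p(x)}\,dx\le\|f\|_\pp$ when $\|f\|_\pp\le1$.
See \cite[Chapter~2]{CF}, and \cite{Du} for the classical theory of weights.
These bounds show that if $U\subset U'$ and $\|w\chi_{U'}\|_\pp<\infty$, then
\begin{equation}\label{eq:drop}
\|w\chi_{U'\setminus U}\|_\pp\ge c\|w\chi_{U'}\|_\pp
\ \Longrightarrow\
\|w\chi_U\|_\pp\le(1-c^{p_+})^{1/p_+}\|w\chi_{U'}\|_\pp.
\end{equation}
By Jensen's inequality,
$\av{e^{t|\theta-\theta_Q|}}Q\le\Omega_t(Q)\le\av{e^{t|\theta-c|}}Q^2$ for every constant $c$.

Let $\D_m(Q)$ be the set of dyadic subcubes of $Q$ with side $2^{-m}\ell(Q)$, and let
$\D(Q)=\bigcup_{m\ge0}\D_m(Q)$. The operator $\E_m^Q$ averages over the cubes of
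$\D_m(Q)$. A cube in $\Q$ has exactly one ancestor in $\Q$ in each generation.

We work with the logarithm of the weight. Put $p^*=\max(p_+,(p_-)')$ and
\[ \Xi(y)=e^{p(x)y}+e^{-p'(x)y},\qquad
[f]_{r,R}=\inf_{c\in\R}\big\langle\Xi\big(r(f+\theta\log|R|-c)\big)\big\rangle_R . \]
The function $\Xi$ is convex in $y$, and $e^{|y|}\le\Xi(y)\le2e^{p^*|y|}$.
For a weight $w$, a bounded set $E$ of positive measure and a cube $R$, let
\[ \lambda_w(E)=\av{\log w}E+\theta_E\log|E|,\qquad
y_R=\log w+\theta\log|R|-\lambda_w(R). \]
Then $\av{y_R}R=0$. By Jensen's inequality, a nearly optimal $c$ in
$[\log w]_{r,R}$ is close to $\lambda_w(R)$. Hence $[\log w]_{r,R}$ is bounded
on a family of cubes if and only if $\av{\Xi(ry_R)}R$ is. Adding a function
of bounded oscillation on $R$ to $f$ changes $[f]_{r,R}$ by a bounded factor.

\begin{lemma}\label{lem:rules}
\textup{(i)} Both $[\max(f,g)]_{r,R}$ and $[\min(f,g)]_{r,R}$ are at most
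$[f]_{r,R}+[g]_{r,R}$.

\textup{(ii)} If $1\le r_1<r$ and $N\ge p^*rr_1/(r-r_1)$, then
$\Xi(r_1(y+z))\le\Xi(ry)+2e^{N|z|}$. Consequently,
$[f+g]_{r_1,R}\le[f]_{r,R}+2\inf_c\av{e^{N|g-c|}}R$.
\end{lemma}

\begin{proof}
Both parts follow from convexity. For (i), note that
$\max(f,g)-\max(c_1,c_2)$ lies between $f-c_1$ and $g-c_2$, and similarly
for the minimum. For (ii), $r_1(y+z)$ is a convex combination of $ry$ and
$rr_1z/(r-r_1)$.
\end{proof}

\begin{lemma}\label{lem:Ap}
A weight $w$ is in $A_\pp$ if and only if $[\log w]_{1,R}$ is bounded over
all cubes, or equivalently over $R\in\Q$. In this case, put
$s_R=\log\|w\chi_R\|_\pp$. There are $C,\delta>0$ and $\Lambda\in\mathbb N$ such that:
\begin{enumerate}
\item[(i)] $|s_R-\lambda_w(R)|\le C$;
\item[(ii)] $-C\le\lambda_w(R)-\lambda_w(E)\le\log(|R|/|E|)+C$ for $E\subset R$;
\item[(iii)] $\delta m\le s_Q-s_R\le\Lambda m$ for $R\in\D_m(Q)$.
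\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence and (i) follow from the identity
\[ \av{\Xi(\log w+\theta\log|R|-c)}R=\int_R(we^{-c})^{p(x)}\,dx
+\int_R\big(w^{-1}e^c|R|^{-1}\big)^{p'(x)}\,dx, \]
and from the fact that $\Q$ is enough to test $[w]_{A_\pp}$.
For (ii), let $\mu=\log(|R|/|E|)$ and $z=y_R-\mu\theta$. Then
$\av zE=\lambda_w(E)-\lambda_w(R)$, and
\[ \av{e^{pz}+e^{-p'(z+\mu)}}E=\frac1{|R|}\int_E\Xi(y_R)\,dx\le C. \]
Hence $\av zE\le C$ and $-\av zE-\mu\le C$. It suffices to prove (iii) for
$m=1$. The upper bound follows from (i) and (ii). The lower bound follows
from \eqref{eq:drop} and the upper bound for a sibling of $R$.
\end{proof}

The next lemma is the classical proof of the reverse H\"older inequality,
with an exceptional family of cubes allowed.

\begin{lemma}\label{lem:gehring}
Let $v>0$, with $v$ and $\log v$ integrable on $Q$. Let $A\ge1$ and
$\mathcal B\subset\D(Q)$. Suppose that $\av vR\le A\exp\av{\log v}R$ for all
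$R\in\D(Q)\setminus\mathcal B$, $R\ne Q$. Then for $0<\eta\le\eta(A)=2^{-n-7}A^{-3}$,
\[ \int_Qv^{1+\eta}\,dx\le2|Q|\av vQ^{1+\eta}+2\sum_{R\in\mathcal B}|R|\av vR^{1+\eta}. \]
\end{lemma}

\begin{proof}
Let $u>\av vQ$, and let $R$ be a maximal cube of $\D(Q)$ with $\av vR>u$.
Then $\av vR\le2^nu$. If $R\notin\mathcal B$, put $G=\{x\in R:v>u/4A\}$. Then
\[ A^{-1/2}\av vR^{1/2}\le\av{v^{1/2}}R\le\big(\tfrac12A^{-1/2}+(|G|/|R|)^{1/2}\big)\av vR^{1/2}, \]
so $|R|\le4A|G|$. Summing over the maximal cubes gives
\[ \int_{\{v>u\}}v\,dx\le2^{n+2}Au\,|\{v>u/4A\}|+\sum_{R\in\mathcal B,\ \av vR>u}|R|\av vR. \]
Multiply by $\eta u^{\eta-1}$ and integrate over $\av vQ<u<T$. For
$I=\int_Qv\min(v,T)^\eta\,dx$, which is finite, we obtain
\[ I\le|Q|\av vQ^{1+\eta}+2^{n+6}A^3\eta I+\sum_{R\in\mathcal B}|R|\av vR^{1+\eta}. \]
Absorb the middle term and let $T\to\infty$.
\end{proof}

We will verify the $SE$ condition through two weaker properties.

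\begin{lemma}\label{lem:layers}
Suppose that the following hold.
\begin{enumerate}
\item[(L1)] There are $\epsilon_0,H_0>0$ such that, for every $t>0$, at most
$e^{\epsilon_0t}$ cubes $Q\in\Q$ have $\Omega_t(Q)>H_0$.
\item[(L2)] For every $\epsilon>0$ there are $\tau,H>0$ such that, for all large $t$
and $D=\lceil\tau t\rceil$, at most $e^{\epsilon t}$ cubes $Q\in\Q$ have
$\av{\exp(t|\E_D^Q\theta-\theta_Q|)}Q>H$.
\end{enumerate}
Then $\pp\in SE$.
\end{lemma}

\begin{proof}
Fix $\epsilon$ and an integer $m$ with $m\tau n\log2\ge\epsilon_0+1$. All but
$me^{\epsilon t}$ cubes $Q\in\Q$ have no exceptional cube of (L2) in
$\D_{jD}(Q)$, $0\le j<m$. For such $Q$, iteration gives
$\av{\exp(t|\E_{mD}^Q\theta-\theta_Q|)}Q\le H^m$. Now apply (L1) to the cubes of
$\D_{mD}(Q)$, and use $|\theta-\theta_Q|\le1$ on the exceptional ones:
\[ \av{e^{t|\theta-\theta_Q|}}Q\le H_0H^m+e^{\epsilon_0t}2^{-nmD}e^t\le H_0H^m+1.\qedhere \]
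\end{proof}

Our last tool is a criterion for $M$-pairs. The use of summable error terms
in such estimates is due to Diening \cite{Di}; see also \cite{GOR,Le17}.

\begin{prop}\label{prop:sparse}
Suppose that $\sup_{Q\in\Q}[\log w]_{r,Q}<\infty$ for some $r>1$, and let
$N\ge2p^*r'$. If there are numbers $T_Q\ge0$ such that
\begin{equation}\label{eq:T}
\sum_{Q\in\Q}e^{-T_Q}<\infty,\qquad\sup_{Q\in\Q}\Omega_{NT_Q}(Q)<\infty,
\end{equation}
then $(\pp,w)$ is an $M$-pair. If $\pp\in SE$, such numbers exist for every $N$.
\end{prop}

\begin{proof}
For $f\in L_c^\infty$ we have
$Mf\le C\sum_{j=1}^{3^n}\sum_{Q\in\mathcal S_j}\av{|f|}Q\chi_Q$, where each
$\mathcal S_j\subset\Q$ is sparse \cite[Lemmas~2.3 and~2.6]{Le17}. This means that
its cubes $Q$ contain pairwise disjoint sets of measure at least $|Q|/2$. By duality and
Fatou's lemma, both bounds for $M$ follow if we show that
$\sum_{Q\in\mathcal S}|Q|\av fQ\av gQ\le C$ whenever $\mathcal S\subset\Q$ is sparse, $f,g\ge0$, and
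$F=(fw)^{\pp}+(g/w)^{\cpp}$ satisfies $\int F\le2$.

Let $1/s=1+1/N$ and $m_Q=|Q|\av{F^s}Q^{1/s}+e^{-T_Q}$. Then
$e^{-T_Q}\le m_Q\le3$, and $\tilde F=|Q|F/m_Q$ satisfies $\av{\tilde F^s}Q\le1$.
Since $f\le F^\theta/w$ and $g\le F^{1-\theta}w$,
\[ |Q|\av fQ\av gQ\le m_Q\,\av{\tilde F^\theta e^{-y_Q}m_Q^{\theta-\theta_Q}}Q\,
\av{\tilde F^{1-\theta}e^{y_Q}m_Q^{\theta_Q-\theta}}Q. \]
By the choice of $N$ we have $\theta/s+(1-\theta)/r+1/N\le1$, and therefore
\[ \tilde F^\theta e^{-y_Q}m_Q^{\theta-\theta_Q}
\le1+\tilde F^s+e^{-rp'y_Q}+e^{N(T_Q+\log3)|\theta-\theta_Q|}. \]
So the first average is bounded, and by symmetry so is the second. Finally,
\[ \sum_{Q\in\mathcal S}m_Q\le2\int M(F^s)^{1/s}\,dx+\sum_{Q\in\Q}e^{-T_Q}\le C. \]

Now let $\pp\in SE$. Choose $H$ so that at most $e^{t/2}$ cubes of $\Q$ have
$\Omega_{Nt}>H$. Enumerate $\Q=\{Q_j\}_{j\ge1}$, and let $T_{Q_j}$ be the largest
$t\in[0,j]$ with $\Omega_{Nt}(Q_j)\le H$. Then $\#\{Q:T_Q<t\}\le t+e^{t/2}$,
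which gives \eqref{eq:T}.
\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

In Theorem~\ref{thm:main}, the implication (b)$\Rightarrow$(c) is
\cite[Theorem~2.6]{CW}; it is also contained in the proof of
Theorem~\ref{thm:limited} below. To get (c)$\Rightarrow$(d), apply extrapolation to the
pairs $(\min(Mf,k)\chi_{B(0,k)},|f|)$ and let $k\to\infty$. It remains to
prove (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a).

\subsection*{Proof of Theorem~\ref{thm:main}: sufficiency}

By Proposition~\ref{prop:sparse}, the following reverse H\"older
inequality shows that every $w\in A_\pp$ gives an $M$-pair.

\begin{prop}\label{prop:RH}
If $\pp\in SE$ and $w\in A_\pp$, then $\sup_{Q\in\Q}[\log w]_{r,Q}<\infty$ for some $r>1$.
\end{prop}

\begin{proof}
Passing to $(\cpp,w^{-1})$ changes $y_Q$ into $-y_Q$, so it is enough to bound
$\av{e^{rpy_Q}}Q$. All cubes in this proof belong to $\Q$. For $s\in\R$ let
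$V_s=(we^{-s})^{\pp}$, and define
\[ J_m(Q,s)=\frac{\av{\exp\E_m^Q\log V_s}Q}{\exp\av{\log V_s}Q},\qquad
J_\infty(Q,s)=\frac{\av{V_s}Q}{\exp\av{\log V_s}Q}. \]
By Jensen's inequality and Fatou's lemma, $J_m$ increases to $J_\infty$. Since
$\log V_s$ is affine in $s$, each $J_m(Q,\cdot)$ is log-convex. Moreover,
\begin{equation}\label{eq:chain}
J_{m+j}(Q,s)=2^{-nm}\sum_{R\in\D_m(Q)}
\frac{\exp\av{\log V_s}R}{\exp\av{\log V_s}Q}\,J_j(R,s).
\end{equation}
In particular, $J_{m+j}(Q,s)\le J_m(Q,s)\max_{R\in\D_m(Q)}J_j(R,s)$.

We have $\int_QV_{s_Q}=1$ and $\log(|Q|V_{s_Q})=p\,(y_Q+\lambda_w(Q)-s_Q)$. By
Lemma~\ref{lem:Ap}, there is $K\ge1$ with $|Q|\exp\av{\log V_{s_Q}}Q\ge1/K$,
and $\int_RV_{s_Q}\le e^{-\delta m}$ for $R\in\D_m(Q)$. Hence, for $s\ge s_Q$,
\begin{equation}\label{eq:mass}
\frac{\int_RV_s\,dx}{|Q|\exp\av{\log V_s}Q}\le Ke^{p_+(s-s_Q)-\delta m},\qquad R\in\D_m(Q).
\end{equation}
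In particular, $J_\infty(Q,s_Q)\le K$.

We now fix our constants, in this order. Let $A=4K$, $\eta=\eta(A)$ and
$q=1+1/\eta$. Let $B$ be an integer with $\delta B\ge p_++2$. Put
$L=\Lambda B+1$ and $\epsilon=\min(1/(2L),\delta/(3\Lambda))$. Since
$|p(x)-p(y)|\le p_+^2|\theta(x)-\theta(y)|$ and $\pp\in SE$, there is $H\ge2$ such that,
for each $t\in\mathbb N$, all but $e^{\epsilon t}$ cubes $R$ satisfy
\[ \av{\exp(qLt|p-\av pR|)}R\le H. \]
Call these cubes \emph{$t$-flat}. Call $Q$ \emph{$t$-good} if every cube in
$\D_j(Q)$, $0\le j\le Bt$, is $t$-flat. At most $(Bt+1)e^{\epsilon t}$ cubes are not
$t$-good. Finally, define $\tau\in(0,1]$ by $H^\tau=2$.

\smallskip
\emph{Step 1. If $1\le D\le\tau t$ and all cubes in $\D_j(Q)$, $j\le D$, are
$t$-flat, then $J_D(Q,s)\le2HA$ for $|s-s_Q|\le Lt$.}

Let $W=\exp\E_D^Q\log V_{s_Q}$. For $R\in\D_j(Q)$, $j\le D$, write
$I(R,s)=J_{D-j}(R,s)$. Then $I(R,s_Q)=\av WR/\exp\av{\log W}R$. We show that
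$I(R,s_Q)\le A$ by induction from the smallest cubes up. This is trivial for $j=D$,
as $W$ is constant on those cubes. If it holds for the proper subcubes of
$R$, then Lemma~\ref{lem:gehring} with $\mathcal B=\emptyset$ gives
$\av{W^{1+\eta}}R\le2\av WR^{1+\eta}$. By the inequalities of H\"older and Jensen,
for $|\sigma|\le Lt$,
\begin{equation}\label{eq:shift}
I(R,s_Q+\sigma)=\frac{\av{W\exp(-\sigma(\E_D^Qp-\av pR))}R}{\exp\av{\log W}R}
\le2H^{|\sigma|/(Lt)}I(R,s_Q).
\end{equation}
Take $\sigma=s_Q-s_R$, which lies in $[0,L\tau t]$. Log-convexity gives
\[ I(R,s_Q)^2\le I(R,s_R)\,I(R,s_Q+\sigma)\le4K\,I(R,s_Q). \]
Since $I(R,s_Q)$ is finite, this closes the induction. The claim is now
\eqref{eq:shift} with $R=Q$.

\smallskip
\emph{Step 2. There is $\Phi$ such that $J_\infty(Q,s)\le\Phi$ whenever $Q$ is
$t$-good and $s_Q\le s\le s_Q+t$.}

If $t<1/\tau$, then \eqref{eq:mass} gives the bound $Ke^{p_+/\tau}$, so let $t\ge1/\tau$.
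For $R\in\D_j(Q)$, $j\le Bt$, we have $0\le s-s_R\le Lt$. Split the first $Bt$
generations into at most $\lceil2B/\tau\rceil$ blocks of length at most
$\tau t$. By Step 1 and \eqref{eq:chain},
\[ J_{Bt}(Q,s)\le C_1=(2HA)^{\lceil2B/\tau\rceil}. \]
Let $C_2=K\sup_{t\ge1}(2BLt+1)e^{-t}$. Choose $\Phi\ge\max(C_1,Ke^{p_+/\tau})$ so large that
$C_1(K\Phi)^{1/2}+C_2\le\Phi$.

We prove that $J_m(Q,s)\le\Phi$ by induction on $m$, simultaneously for all
admissible $t$, $Q$ and $s$. We may assume that $t\ge1/\tau$ and $m>Bt$. Expand $J_m(Q,s)$ by
\eqref{eq:chain} as a sum over $R\in\D_{Bt}(Q)$. If $R$ is $2Lt$-good, then
$2s-s_R\in[s_R,s_R+2Lt]$, and the induction hypothesis gives
\[ J_{m-Bt}(R,s)\le J_{m-Bt}(R,s_R)^{1/2}J_{m-Bt}(R,2s-s_R)^{1/2}\le(K\Phi)^{1/2}. \]
So these cubes contribute at most $C_1(K\Phi)^{1/2}$. There are at most
$(2BLt+1)e^t$ other cubes, and by \eqref{eq:mass} each contributes at most
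$Ke^{p_+t-\delta Bt}\le Ke^{-2t}$. Hence $J_m(Q,s)\le C_1(K\Phi)^{1/2}+C_2\le\Phi$.

\smallskip
\emph{Step 3. Conclusion.}
Fix $Q$ and let $v=V_{s_Q}$. Let $\mathcal B$ consist of the cubes $R\in\D_m(Q)$,
$m\ge1$, that are not $\Lambda m$-good. For every other $R\in\D_m(Q)$, $m\ge1$,
we have $s_R\le s_Q\le s_R+\Lambda m$, so $J_\infty(R,s_Q)\le\Phi$ by Step 2. Let
$\eta_1=\min(\eta(\Phi),\delta/(3n))$. Then
\[ \sum_{R\in\mathcal B}|R|\av vR^{1+\eta_1}
\le|Q|^{-\eta_1}\sum_{m\ge1}(B\Lambda m+1)\,e^{\delta m/3}\,e^{-\delta m}\,2^{nm\eta_1}
\le C|Q|^{-\eta_1}. \]
Lemma~\ref{lem:gehring} now gives $\av{(|Q|v)^{1+\eta_1}}Q\le C$. By
Lemma~\ref{lem:Ap}(i), this is the required bound with $r=1+\eta_1$.
\end{proof}

It remains to show that $A_\pp\ne\emptyset$. The form of our example is
suggested by the factorization in \cite{GOR}. Fix $r>1$ such that
$r(2-\pp)\le1$ and $r(2-\cpp)\le1$. Take $T_Q$ satisfying \eqref{eq:T} with
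$N=p^*r'$. The Rubio de Francia algorithm on $L^2$ gives $v\in A_1\cap L^2$ with
$v^2\ge\sum_{Q\in\Q}e^{-T_Q}|Q|^{-1}\chi_Q$. Let $w=v^{2\theta-1}$. For $Q\in\Q$ put
$v_*=\essinf_Qv$ and $m=|Q|v_*^2$, so that $e^{-T_Q}\le m\le\|v\|_2^2$. On $Q$,
\[ \log w+\theta\log|Q|=(2\theta-1)\log(v/v_*)+(\theta-\theta_Q)\log m+\text{constant}. \]
Moreover,
\[ \Xi\big(r(2\theta-1)\log(v/v_*)\big)=(v/v_*)^{r(2-p)}+(v/v_*)^{r(2-p')}\le2v/v_*. \]
By Lemma~\ref{lem:rules}(ii), $[\log w]_{1,Q}\le2[v]_{A_1}+C\,\Omega_{NT_Q}(Q)$.
Thus $w\in A_\pp$, and (b) is proved.

\subsection*{Proof of Theorem~\ref{thm:main}: necessity}

Let $h(Q,R)$ be the side of the smallest cube containing $Q\cup R$, and put
\[ d(Q,R)=\log\frac{h(Q,R)}{\min(\ell(Q),\ell(R))}. \]
Since $h(Q,S)\le h(Q,R)+h(R,S)-\ell(R)\le h(Q,R)h(R,S)/\ell(R)$, the function $d$
satisfies the triangle inequality. There is $c_n$ such that, for $u\ge1$, at
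most $e^{c_nu}$ cubes of $\Q$ lie within distance $u$ of a given cube. So from
any $Ke^{c_nu}$ cubes of $\Q$ we can choose $K$ whose mutual distances exceed $u$.

We use the maximal operator through the following test.

\begin{lemma}\label{lem:test}
Let $w\in A_\pp$ and let $M$ be bounded on $\Lp(w)$. Suppose we are given $K$ cubes
$Q$ with pairwise disjoint subsets $S_Q\subset Q$. Then one of these cubes satisfies
\[ \Delta_w(F,G):=\lambda_w(G)-\lambda_w(F)+\log\frac{|F|}{|Q|}+(\theta_G-\theta_F)\log K\le C \]
for all $F,G\subset S_Q$ of positive measure. Here $C$ depends only on the norm of $M$.
\end{lemma}

\begin{proof}
Given sets $F_Q,G_Q\subset S_Q$ for each $Q$, let
\[ f=\sum_Qw^{-1}(K|F_Q|)^{-\theta}\chi_{F_Q},\qquad
g=\sum_Qw\,(K|G_Q|)^{\theta-1}\chi_{G_Q}. \]
Then $\|fw\|_\pp=\|g/w\|_\cpp=1$. By the inequalities of H\"older and Jensen,
\[ 2\|M\|\ge\int g\,Mf\,dx\ge\sum_Q\frac1{|Q|}\int_{F_Q}f\,dx\int_{G_Q}g\,dx
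\ge\frac1K\sum_Qe^{\Delta_w(F_Q,G_Q)}. \]
So the cubes cannot all contain a pair with $\Delta_w>\log(2\|M\|)$.
\end{proof}

The first part of the next lemma is essentially Diening's; compare
\cite[Lemma~5.1]{Le17}.

\begin{lemma}\label{lem:apriori}
Let $w\in A_\pp$ and let $M$ be bounded on $\Lp(w)$. Then
$\sup_R[\log w]_{r,R}<\infty$ for some $r>1$, and \textup{(L1)} holds.
\end{lemma}

\begin{proof}
For a family $\pi$ of disjoint cubes, the operator $T_\pi f=\sum_{R\in\pi}\av fR\chi_R$ is
self-adjoint and dominated by $M$. Hence these operators are uniformly
bounded on $\Lp(w)$ and on $L^\cpp(w^{-1})$. We use only this fact, so by symmetry it
suffices to bound $\av{e^{rpy_Q}}Q$.

Let $E\subset Q$ and $\beta=2^{-n-1}$. Let $U_j$ be the union of the cubes $R\in\D(Q)$
with $|E\cap R|>\beta^j|R|$. Then $E\subset U_1$ up to a null set. If
$|E|\le\beta^{j+1}|Q|$, each maximal cube $R$ of $U_{j+1}$ satisfies
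$|U_j\cap R|\le\beta^{-j}|E\cap R|\le|R|/2$. Thus
$\chi_{U_{j+1}}\le2T_\pi\chi_{U_{j+1}\setminus U_j}$, where $\pi$ is the family of these
cubes. Iterating \eqref{eq:drop}, we find $\delta_1\in(0,1)$ such that
\[ \frac1{|Q|}\int_Ee^{py_Q}\,dx\le C\frac{\|w\chi_E\|_\pp}{\|w\chi_Q\|_\pp}
\le C\Big(\frac{|E|}{|Q|}\Big)^{\delta_1}. \]
Applied to the level sets of $e^{py_Q}$, this gives the bound for $r<1/(1-\delta_1)$.

To prove (L1), we may assume that $t\ge1$. Let $K=\lceil e^{2t}\rceil$ and
$u=\log(8K^2)$. From any $Ke^{c_nu}$ cubes of $\Q$, choose $K$ whose mutual distances
exceed $u$. If two of them meet, the ratio of their sides exceeds $4K^2$. Let
$S_Q$ be $Q$ with the smaller chosen cubes removed. These sets are disjoint, and
$|Q\setminus S_Q|\le|Q|/(4K)$. By Lemmas~\ref{lem:test} and~\ref{lem:Ap}(ii), one of the cubes satisfies
\[ (\theta_G-\theta_F)\log K\le C+\log\frac{|Q|^2}{|F||G|},\qquad F,G\subset S_Q. \]
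Let $c$ be a median of $\theta$ on $S_Q$. Take $F=S_Q\cap\{\theta\le c\}$ and
$G=S_Q\cap\{\theta>c+s\}$, and then the analogous sets on the other side of $c$. We get
$|S_Q\cap\{|\theta-c|>s\}|\le CK^{-s}|Q|$ for all $s>0$. Hence
$\av{K^{|\theta-c|/2}}Q\le C$, and so $\Omega_t(Q)\le H_0$ for a constant $H_0$.
Therefore fewer than $Ke^{c_nu}\le e^{\epsilon_0t}$ cubes have $\Omega_t>H_0$.
\end{proof}

Now assume (d). Fix $w_0\in A_\pp$, and write $f_0=\log w_0$ and
$\lambda_0=\lambda_{w_0}$. The functions $y_R$ below are those of $w_0$. By
Lemmas~\ref{lem:apriori} and~\ref{lem:layers}, it suffices to prove (L2). Suppose that (L2) fails
for some $\epsilon>0$. We will construct $w\in A_\pp$ that violates
Lemma~\ref{lem:test}.

Fix $c_0\in(0,1]$ with $c_0(\epsilon_0+1+10c_n)<\epsilon$, and let $\eta=c_0/4$. Choose
$1<r_1<r_0$ such that $r_0(1-\eta)<1$ and $\sup_R[f_0]_{r_0,R}<\infty$. Fix $N\ge1$ so that
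Lemma~\ref{lem:rules}(ii) applies both from $r_0$ to $r_1$ and from $r_1$ to $1$. In what
follows, the constants $C$ and $O(1)$ are independent of $k$ and of the cubes.

\smallskip
\emph{Step 1. Selecting the cubes.}
For each $k\ge1$, use the failure of (L2) with $\tau=1/k$ and $H=e^k+2$. We get
arbitrarily large $t_k\ge k$ such that, with $D_k=\lceil t_k/k\rceil$, more than
$e^{\epsilon t_k}$ cubes $Q\in\Q$ satisfy
\[ \av{e^{|z|}}Q>e^k+2,\qquad z=t_k(\E^Q_{D_k}\theta-\theta_Q). \]
For each such cube there is $L\ge k$ with $|Q\cap\{|z|>L\}|\ge2e^{-2L}|Q|$, since otherwise
$\av{e^{|z|}}Q\le e^k+2$. Let $E=E(Q)$ be the larger of the sets $Q\cap\{\pm z>L\}$. It is a
non-empty union of cubes of $\D_{D_k}(Q)$, and
\begin{equation}\label{eq:E}
t_k|\theta_E-\theta_Q|\ge\max(k,\mu/2),\qquad\text{where }\mu=\log(|Q|/|E|).
\end{equation}

Put $\sigma_k=c_0t_k$; then $D_k/\sigma_k\to0$. We choose $t_k$ and a family
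$\mathcal C_k$ of these cubes inductively. Take $t_k$ so large that
$\sigma_k\ge\max(k+1,\sigma_{k-1})$ and the earlier families have at most
$e^{\sigma_k}$ cubes in all. Discard every cube within distance $10\sigma_k$ of an
earlier cube, or of a cube of $\Q$ with $\Omega_{\sigma_k}>H_0$. This removes at most
$(e^{\sigma_k}+e^{\epsilon_0\sigma_k})e^{10c_n\sigma_k}$ cubes. By the choice of $c_0$, if $t_k$ is large we can
select from the rest a family $\mathcal C_k$ of $K_k=\lceil e^{\sigma_k}\rceil$ cubes whose mutual
distances exceed $10\sigma_k$. Writing $\sigma_Q=\sigma_k$ for $Q\in\mathcal C_k$, we have,
for distinct selected cubes,
\begin{equation}\label{eq:sep}
d(Q,Q')>10\max(\sigma_Q,\sigma_{Q'}),\qquad\text{and}\qquad\sum_Qe^{-2\sigma_Q}\le1.
\end{equation}

\smallskip
\emph{Step 2. Modifying $w_0$ near one cube.}
Let $Q\in\mathcal C_k$ with $k$ large, and write $D=D_k$, $\sigma=\sigma_k$ and
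$\varrho=2^{-D}\ell(Q)$. Let $P$ run over the grid of cubes of side $\varrho$ that
extends $\D_D(Q)$. Put $\gamma=\log M\chi_E$. By the theorem of Coifman and Rochberg \cite{CR},
$(M\chi_E)^s\in A_1$ uniformly in $E$ for each $0<s<1$; that is,
\begin{equation}\label{eq:CR}
\av{e^{s(\gamma-\inf_R\gamma)}}R\le C_s\qquad\text{for every cube }R.
\end{equation}
We have $\gamma\le0$, $\gamma=0$ on $E$, and $\gamma\ge\log(|E|/|R|)$ on any cube $R\supset E$.
With Kolmogorov's inequality this gives $\av\gamma Q=-\mu+O(1)$. Since $E$ is a
union of cubes $P$, the oscillation of $\gamma$ on cubes of side $3\varrho$ is bounded.

Let $\iota=0$ if $\theta_E>\theta_Q$, and $\iota=1$ otherwise. Define
\[ \beta=(1-\eta)(\theta_Q-\iota),\qquad
Z_0=\beta\gamma-\sum_P\big(\lambda_0(P)-\lambda_0(Q)\big)\chi_P. \]
On each cube $P$ we then have
\begin{equation}\label{eq:Z}
f_0+Z_0=y_P+\beta\gamma-\theta\log\varrho^n+\lambda_0(Q).
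\end{equation}
By Lemma~\ref{lem:Ap}(ii), $Z_0$ has bounded oscillation on cubes of side $3\varrho$,
and $|Z_0|\le CD$ on $Q$. Let $Z(x)$ be the average of $Z_0$ on the cube with center $x$
and side $\varrho$. Then $|Z-Z_0|\le C$, the function $Z$ is $C/\varrho$-Lipschitz, and
$|Z|\le C_1D$ on $Q$ for a constant $C_1$. We cut $Z$ off by setting
\[ \psi(x)=\Big(C_1D-\frac1{2N}\log^+\frac{|x-x_Q|_\infty}{\ell(Q)}\Big)^+,\qquad
b_Q=\max\big(-\psi,\min(Z,\psi)\big). \]
Then $b_Q=Z$ on $Q$, and $b_Q$ is $C/\varrho$-Lipschitz. Both $\psi$ and $b_Q$ vanish
outside the cube $Q^*$ with center $x_Q$ and side $2e^{2NC_1D}\ell(Q)$. Since
$D=o(\sigma)$, for large $k$ and every cube $R$,
\begin{equation}\label{eq:size}
N\|b_Q\|_\infty\le\sigma,\qquad|2Q^*|\le e^\sigma|Q|,\qquad
\osc_Rb_Q\le e^\sigma\ell(R)/\ell(Q).
\end{equation}
We claim that, for large $k$,
\begin{equation}\label{eq:local}
[f_0+b_Q]_{r_1,R}\le C\qquad\text{for every cube }R.
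\end{equation}

If $\ell(R)\le\varrho$, this holds because $\osc_Rb_Q\le C$. Next, $e^{N\psi}$ is a truncation
of a multiple of $|x-x_Q|_\infty^{-1/2}$, so it is in $A_1$ uniformly:
\begin{equation}\label{eq:psi}
\av{e^{N(\psi-\inf_R\psi)}}R\le C.
\end{equation}
If $R\not\subset Q^*$, then $\inf_R\psi=0$. Since $|b_Q|\le\psi$, the claim follows from
Lemma~\ref{lem:rules}(ii).

Suppose finally that $R\subset Q^*$ and $\ell(R)>\varrho$. By \eqref{eq:psi} we have
$[f_0\pm\psi]_{r_1,R}\le C$. So by Lemma~\ref{lem:rules}(i) it suffices to bound
$[f_0+Z_0]_{r_1,R}$. Each of $R$ and $Q^*$ lies in a comparable cube of $\Q$ at distance
at most $CD\le10\sigma$ from $Q$. By Step 1, $\Omega_\sigma(R)\le C$ and
$\Omega_\sigma(Q^*)\le C$. Jensen's inequality gives
\[ e^{\sigma|\theta_Q-\theta_R|}\le\frac{|Q^*|^2}{|Q||R|}\,\Omega_\sigma(Q^*)\le e^{CD}. \]
Let $\Gamma=\gamma-\inf_R\gamma$, so that $0\le\Gamma\le CD$ on $R$. By \eqref{eq:Z}, on $P\cap R$,
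\begin{gather*}
f_0+Z_0+\theta\log|R|=y_P+(1-\eta)(\theta-\iota)\Gamma+\zeta+c,\\
\zeta=(1-\eta)(\theta_Q-\theta)\Gamma+(\theta-\theta_R)\log(|R|/\varrho^n),
\end{gather*}
where the constant $c$ does not depend on $P$. We have
$|\zeta|\le C(D/\sigma)\Gamma+CD|\theta-\theta_R|$. Hence, for large $k$,
\[ \av{e^{N|\zeta|}}R\le\av{e^{\Gamma/2}}R+\av{e^{\sigma|\theta-\theta_R|}}R\le C. \]
Let $s=r_0(1-\eta)<1$. Since $\theta-\iota$ is either $1/p$ or $-1/p'$,
\[ \Xi\big(r_0(y_P+(1-\eta)(\theta-\iota)\Gamma)\big)\le e^{s\Gamma}\,\Xi(r_0y_P). \]
Now $\av{\Xi(r_0y_P)}P\le C$, and $\Gamma$ has bounded oscillation on $P$. So by \eqref{eq:CR},
\[ \sum_P\int_{P\cap R}e^{s\Gamma}\,\Xi(r_0y_P)\,dx\le C\int_{3R}e^{s\Gamma}\,dx\le C|R|. \]
Lemma~\ref{lem:rules}(ii) completes the proof of \eqref{eq:local}.

\smallskip
\emph{Step 3. Combining the modifications.}
Discard finitely many of the families $\mathcal C_k$, so that \eqref{eq:size} and
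\eqref{eq:local} hold for all selected cubes. Fix a cube $R$. By \eqref{eq:sep}, at most
one selected cube satisfies $d(Q,R)\le5\sigma_Q$; we call it \emph{near}. If $Q$ is not
near and $Q^*$ meets $R$, then $h(Q,R)\le e^{\sigma_Q}\max(\ell(Q),\ell(R))$ by \eqref{eq:size}. So
either $\ell(Q)\ge e^{4\sigma_Q}\ell(R)$, and we call $Q$ \emph{large}, or
$\ell(R)\ge e^{4\sigma_Q}\ell(Q)$, and we call $Q$ \emph{small}. In the same way, for
distinct selected cubes,
\begin{equation}\label{eq:nested}
Q^*\cap(Q')^*\ne\emptyset,\quad\ell(Q')\le\ell(Q)
\ \Longrightarrow\ \ell(Q')\le e^{-9\max(\sigma_Q,\sigma_{Q'})}\ell(Q).
\end{equation}

For the large cubes, $\sum\osc_Rb_Q\le\sum e^{-3\sigma_Q}\le1$. Now let $Q_1,\dots,Q_m$ be
small cubes, in order of decreasing size, with $x\in Q_j^*$ for all $j$. By
\eqref{eq:size} and \eqref{eq:nested},
\[ N\sum_j|b_{Q_j}(x)|\le\sum_j\sigma_{Q_j}\le\tfrac14\log\big(\ell(R)/\ell(Q_m)\big). \]
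By monotone convergence, it follows that
\[ \Big\langle\exp\Big(N\sum_{Q\text{ small}}|b_Q|\Big)\Big\rangle_R
\le1+\sum_{Q\text{ small}}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{1/4}\frac{|Q^*|}{|R|}
\le1+\sum_Qe^{-2\sigma_Q}\le2. \]
These estimates show that $\sum_Q\av{|b_Q-\av{b_Q}R|}R<\infty$ for every $R$. Hence the series
$b=\sum_Q(b_Q-\av{b_Q}{[0,1)^n})$ converges in $L^1_{\rm loc}$. On each cube $R$,
\begin{equation}\label{eq:b}
b=b_{\rm near}+\sum_{Q\text{ small}}b_Q+\text{constant}+O(1),
\end{equation}
where the first term is absent if there is no near cube. By \eqref{eq:local} and
Lemma~\ref{lem:rules}(ii), $[f_0+b]_{1,R}\le C$. Therefore $w=w_0e^b\in A_\pp$, and by (d),
$M$ is bounded on $\Lp(w)$.

\smallskip
\emph{Step 4. The contradiction.}
Fix a large $k$. For $Q\in\mathcal C_k$, apply Step 3 with $R=Q$; the near cube is $Q$
itself. Let $S_Q$ be $Q$ with the sets $(Q')^*$ removed, for all small $Q'$. The sets
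$S_Q$, $Q\in\mathcal C_k$, are disjoint. By \eqref{eq:sep}, \eqref{eq:size} and
\eqref{eq:nested}, $|Q\setminus S_Q|\le e^{-\sigma}|Q|$. We will apply Lemma~\ref{lem:test} with
$K=K_k$. Let $w_1=e^{f_0+Z_0}$. By \eqref{eq:b}, $\log w$ and $\log w_1$ differ on $S_Q$ by a
constant and a term $O(1)$.

If $U$ is a union of cubes of $\D_D(Q)$, then \eqref{eq:Z} gives
$\lambda_{w_1}(U)=\beta\av\gamma U+\theta_U\log(|U|/\varrho^n)+\lambda_0(Q)$. Hence
\[ \lambda_{w_1}(E)-\lambda_{w_1}(Q)=(\beta-\theta_Q)\mu+(\theta_E-\theta_Q)\log(|E|/\varrho^n)+O(1). \]
Take $(F,G)=(Q,E)$ if $\iota=0$, and $(F,G)=(E,Q)$ if $\iota=1$. In both cases,
\[ \Delta_{w_1}(F,G)=-\eta|\theta_Q-\iota|\,\mu+|\theta_E-\theta_Q|\log(K|E|/\varrho^n)+O(1). \]
Since $|E|\ge\varrho^n$, $\log K\ge c_0t_k$ and $\eta=c_0/4$, it follows from \eqref{eq:E} that
\[ \Delta_{w_1}(F,G)\ge c_0\max(k,\mu/2)-c_0\mu/4-C\ge c_0k/2-C. \]

It remains to intersect $F$ and $G$ with $S_Q$. Let $U$ be $E$ or $Q$. Since
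$|U|\ge2^{-nD}|Q|$, the ratio $|U\cap S_Q|/|U|$ tends to $1$ as $k\to\infty$. By the
Cauchy--Schwarz inequality, for large $k$,
\[ |\av uU-\av u{U\cap S_Q}|\le2^{nD+1}e^{-\sigma/2}\av{u^2}Q^{1/2},\qquad u\in L^2(Q). \]
For any $U'\subset Q$ we have
$\lambda_{w_1}(U')=\av{y_Q+Z_0}{U'}+\theta_{U'}\log(|U'|/|Q|)+\lambda_0(Q)$. Apply the last
inequality to $u=\theta$ and to $u=y_Q+Z_0$, for which $\av{u^2}Q^{1/2}\le CD$. Since
$\sigma2^{nD}e^{-\sigma/2}\to0$, we conclude that
\[ \Delta_w(F\cap S_Q,G\cap S_Q)\ge c_0k/2-C\qquad\text{for every }Q\in\mathcal C_k. \]
For large $k$ this contradicts Lemma~\ref{lem:test}. The proof of
Theorem~\ref{thm:main} is complete.

\subsection*{Proof of Theorem~\ref{thm:counter}}

Let $\kappa\le1/4$. Since $0\le g\le\omega$, we have $4/3\le p\le2$ and $p^*\le4$. Since
$|\nabla g|\le C\omega$, we have $|\nabla\theta|\le C\kappa$. Both $g$ and $\omega$ are in $BMO$.
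That $M$ is bounded on $\Lp$ is in the spirit of \cite{Le05}; we deduce it from
Proposition~\ref{prop:sparse}.

Let $T_Q=(n+2)(|\log\ell(Q)|+\omega(x_Q))$. Then $\sum_{Q\in\Q}e^{-T_Q}<\infty$ and
\[ \big|\log|Q|\big|\le T_Q\le C\big(\av\omega Q+\log^+(1/\ell(Q))\big). \]
Put $G=|g-\av gQ|+|\omega-\av\omega Q|$. Since $g/\omega\le1$,
\[ \big|\av\omega Q\,g/\omega-\av gQ\big|=\big|g-\av gQ+(\av\omega Q-\omega)g/\omega\big|\le G. \]
Together with the Lipschitz bound, this gives
\[ T_Q|\theta(x)-\theta(y)|\le C\kappa\big(1+G(x)+G(y)\big),\qquad x,y\in Q. \]
By the John--Nirenberg inequality, $\sup_{Q\in\Q}\Omega_{16T_Q}(Q)<\infty$ if $\kappa$ is small.
Then also $[0]_{2,Q}\le2\Omega_{8T_Q}(Q)\le C$. So Proposition~\ref{prop:sparse} applies
with $w=1$, $r=2$ and $N=16$, and $M$ is bounded on $\Lp$.

Now let $A$ be large and $t=(n+1)A/\kappa$. There are at least $ce^{nA}$ cubes
$Q=m+[0,1)^n$, $m\in\mathbb Z^n$, with $A-1\le\omega(m)\le A$. On each of them,
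$g\ge\log A-C$ on a set of measure $A^{-n}$, and $g\le\log4$ on a set of measure at
least $1/2$. For $x$ in the first set and $y$ in the second,
$t(\theta(x)-\theta(y))\ge(n+1)\log A-C$. Hence $\Omega_t(Q)\ge cA$. So
Definition~\ref{def:SE} fails for $\epsilon<n\kappa/(n+1)$. Since $1\in A_\pp$, the
implication (d)$\Rightarrow$(a) of Theorem~\ref{thm:main} provides the weight $w$.

\subsection*{Proof of Theorem~\ref{thm:int}}

Let
\[ \nu(Q)=\frac1{|Q|^2}\int_Q\int_Qe^{-A/|\theta(x)-\theta(y)|}\,dx\,dy. \]
We have $|\theta(x)-\theta(y)|\le|p(x)-p(y)|$ and
$\sum_{Q\in\Q}|Q|^{-2}\chi_Q(x)\chi_Q(y)\le C|x-y|^{-2n}$. Therefore
$\sum_{Q\in\Q}\nu(Q)<\infty$. Given $\epsilon>0$, all but $Ce^{\epsilon t}$ cubes have
$\nu(Q)\le e^{-\epsilon t}$. For such a cube, $t|\theta(x)-\theta(y)|\le2A/\epsilon$ outside a
subset of $Q\times Q$ of measure at most $e^{-\epsilon t/2}|Q|^2$.

Taking $\epsilon=2$ gives $\Omega_t(Q)\le e^A+1$, and (L1) follows. For general
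$\epsilon$, let $D=\lceil\epsilon t/(4n)\rceil$. For $P\in\D_D(Q)$,
\[ t|\theta_P-\theta_Q|\le2A/\epsilon+t\,2^{nD}e^{-\epsilon t/2}\le C_\epsilon, \]
and (L2) follows. Lemma~\ref{lem:layers} completes the proof.

\subsection*{Proof of Theorem~\ref{thm:limited}}

Let $\gamma=b-a$, $\tilde w=w^{1/\gamma}$, $\vartheta=1/\tilde p(\cdot)$ and $\vartheta_0=1/\tilde p_0$.
Since $\vartheta$ is an affine function of $\theta$, we have $\tilde p(\cdot)\in SE$. By
(a)$\Rightarrow$(b) in Theorem~\ref{thm:main}, $(\tilde p(\cdot),\tilde w)$ is an $M$-pair. This is all
that we will use.

Fix $(f,g)\in\F$. By homogeneity we may assume that $\|fw\|_\qq=1$. Let $\mu$ be any number
greater than $\|gw\|_\pp$; we must show that $1\le C\mu$. Put $F=(fw)^\qq$ and
$h=F+(gw/\mu)^\pp$, so that $\int F=1$ and $\int h\le2$. Apply the Rubio de Francia algorithm to
$h^\vartheta/\tilde w$ in $L^{\tilde p(\cdot)}(\tilde w)$, and to $h^{1-\vartheta}\tilde w$ in
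$L^{\tilde p'(\cdot)}(\tilde w^{-1})$. We obtain weights
\[ v_1=h_1^\vartheta/\tilde w,\qquad v_2=h_2^{1-\vartheta}\tilde w, \]
with $[v_j]_{A_1}\le C$, $h_j\ge h$ and $\int h_j\le C$. Let
\[ W=\big(v_2^{\vartheta_0}v_1^{\vartheta_0-1}\big)^\gamma=w\,h_1^{-\beta_1}h_2^{\beta_2},\qquad
\beta_1=\gamma\vartheta(1-\vartheta_0),\quad\beta_2=\gamma(1-\vartheta)\vartheta_0. \]
Since $W^{\tilde p_0/\gamma}=v_2v_1^{1-\tilde p_0}\in A_{\tilde p_0}$, we have $[W]_{A_{p_0}^{a,b}}\le C$.
The exponents satisfy
\[ \theta-\beta_1+\beta_2=1/p_0,\qquad\beta_1\le\theta-\alpha,\qquad\theta+\beta_2\le1. \]
Using $F\le h\le h_j$, we deduce that
\[ gW\le\mu h_2^{1/p_0},\qquad Fh_1^{1/q_0-1}\le fW\le h_2^{1/q_0}. \]
In particular, $\|fW\|_{q_0}<\infty$. By H\"older's inequality and the hypothesis,
\[ 1=\int F\,dx\le\|fW\|_{q_0}\Big(\int h_1\,dx\Big)^{1/q_0'}\le C\|gW\|_{p_0}\le C\mu. \]
This proves the theorem.

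\end{document}
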